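\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sp}{\mathfrak{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The volume of the Newton polytope\\
and the error in the Darwin--Fowler formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Darwin--Fowler formula says that the average occupation numbers of an
ensemble of $N$ systems are asymptotic to their Boltzmann values. For a finite
spectrum in $\Z^n$ we prove that the error, summed over all energy levels, is
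at most $C^nV$, where $V$ is the normalized volume of the convex hull of the
spectrum and $C$ is an absolute constant. This holds for every $N$, every
attainable energy and all weights of the levels, with no arithmetic
hypothesis. The linear dependence on $V$ is optimal in each dimension. It
follows that any $r$ systems are within $C^nVr/N$ in total variation of
independent Boltzmann systems. For infinite spectra the thermodynamic limit
can be approached arbitrarily slowly.
\end{abstract}

\section{Introduction}

The Newton polytope $\cN$ of a partition function
$Z(z)=\sum_k\omega_kz^{\varepsilon_k}$ is the convex hull of the spectrum
$\{\varepsilon_k\}\subset\Z^n$. Passare, Pochekutov and Tsikh~\cite{PPT} used
it, together with the amoeba of the graph of $Z$, to extend the method of
Darwin and Fowler~\cite{DF} to vector energies. Their Theorems~3 and~4 concern
a spectrum that generates the lattice and a fixed average energy $u$ in the
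interior of $\cN$. They state that the average occupation numbers
$\overline a_k$ are asymptotic, as $N\to\infty$, to the Boltzmann values
$Np_k(u)$.

In probabilistic terms, $\overline a/N$ is the law of one of $N$ independent
summands given their sum. For a fixed law, Zabell~\cite{Za} obtained the rate
$O(1/N)$ in total variation. Diaconis and Freedman~\cite{DiF} found the sharp
rate for several summands, uniformly in the value of the sum, for smooth
one-parameter families with bounded standardized fourth moments. For a finite
spectrum this moment condition fails as $u$ approaches a vertex.
Multidimensional limit theorems are proved in \cite{Gr,TKT,Zhu}. None of these
results is uniform in the weights $\omega_k$ and up to the boundary of $\cN$.
The difficulty is that the Boltzmann law may be almost concentrated on a face
or on a sublattice, so that a single saddle point no longer describes the
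number of states.

The purpose of this paper is to remove these restrictions. The main result,
Theorem~\ref{thm:1}, is the inequality
\[
\sum_k|\overline a_k-Np_k(u)|\le C^nV,\qquad V=n!\,\mathrm{vol}\,\cN,
\]
valid for every finite spectrum, all positive weights, every $N$ and every
attainable $u$. For each $n$ and $V$ the left side can be at least $V-1$
(Example~\ref{ex:1}). Theorem~\ref{thm:2} extends the estimate to the joint
law of several systems. We do not claim that the factor $C^n$ is optimal.

Two ideas in the proof come from other subjects. The first is a potential
formed from pairwise minima of probabilities. It is modelled on the arguments
of Braverman, Rao, Raz and Yehudayoff~\cite{BRRY} and of Lee, Pyne and
Vadhan~\cite{LPV} for regular branching programs, which give bounds linear in
the number of states. Our state space is an infinite lattice. To reduce it to
a number of points proportional to $V$ we use the Steinitz lemma, as Eisenbrand
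and Weismantel~\cite{EW} did for integer programs. (Their proximity problem
corresponds to the limit $\omega_k=e^{sf_k}$, $s\to\infty$, of ours.) The two
ideas are joined in Lemma~\ref{lem:3}, a differential inequality for Laurent
coefficients divided by a Gaussian. The covariance of the Gaussian is then
chosen by inspecting a random half of the ensemble.

Infinite spectra are treated in Sect.~\ref{sec:inf}. For them Theorem~4
of~\cite{PPT} needs a correction, since the thermodynamic relations may have no
positive solution at an interior point of $\cN$. The limit still exists
(Theorem~\ref{thm:3}), but there is no general rate of convergence
(Example~\ref{ex:2}).

\section{Newton polytopes and circulations}\label{sec:poly}

Let $\varepsilon_1,\dots,\varepsilon_m\in\Z^n$ have an $n$-dimensional convex
hull $\cN$. Put $V=n!\,\mathrm{vol}\,\cN$, $d=n+1$ and
$v_k=(1,\varepsilon_k)\in\Z^d$, and let $A$ be the matrix with columns $v_k$.
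Every $d\times d$ minor of $A$ is at most $V$ in absolute value.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell^1$ norm,
and $\|\cdot\|$ for the norm on $\R^d$ with unit ball
$K=\mathrm{conv}\{\pm v_k\}$. Thus $\|A\rho\|\le\|\rho\|_1$. The relation
$\rho'\sqsubseteq\rho$ means that each $\rho'_k$ lies between $0$ and
$\rho_k$. The sign $\lesssim$ denotes an inequality up to a factor bounded by
a fixed polynomial in $d$.

The first lemma is a standard fact of linear programming.

\begin{lemma}\label{lem:1}
Let $\rho\in\R^m$.

\textup{(a)} There is $\rho'\sqsubseteq\rho$ with $A\rho'=0$ and
$\|\rho\|_1\le\|\rho'\|_1+dV\|A\rho\|$.

\textup{(b)} If, for some $\theta\in\R^d$, one has $\rho_k\ip{\theta}{v_k}>0$
whenever $\rho_k\ne0$, then $\|\rho\|_1\le dV\|A\rho\|$.
\end{lemma}

\begin{proof}
Choose $\rho'\sqsubseteq\rho$ in $\ker A$ with the largest $\ell^1$ norm, and
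put $\rho''=\rho-\rho'$. Consider the solutions of $A\xi=A\rho$ whose nonzero
coordinates have the same signs as those of $\rho''$. By the maximality of
$\rho'$, this polyhedron has no recession direction. Hence $\rho''$ is a convex
combination of its vertices. A vertex is supported on independent columns, so
by Cramer's rule it has at most $d$ nonzero coordinates, each of modulus at
most $V\|A\rho\|$. This proves (a). In case (b), the identity
$\sum\rho'_k\ip{\theta}{v_k}=0$ forces $\rho'=0$.
\end{proof}

Put $\Omega=\Z^d\cap 2dK$. Every relation among the $v_k$ can be represented
by a circulation on edges $\{y,y-v_k\}$ with $y\in\Omega$.

\begin{lemma}\label{lem:2}
One has $\#\Omega\le32^dV$. If $A\rho=0$, there are numbers $\pi(y,k)$,
$y\in\Omega$, lying between $0$ and $\rho_k$, such that $\pi(0,k)=\rho_k$ and
\begin{equation}\label{eq:circ}
\sum_{y\in\Omega}\sum_k\pi(y,k)\bigl(\phi(y)-\phi(y-v_k)\bigr)=0
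\quad\text{for every }\phi\colon\Z^d\to\R .
\end{equation}
\end{lemma}

\begin{proof}
The pyramid $P=\mathrm{conv}\{0,v_1,\dots,v_m\}$ has normalized volume $V$,
and $K\subset P-P$. The Rogers--Shephard inequality
$\mathrm{vol}(P-P)\le\binom{2d}{d}\mathrm{vol}\,P$ \cite{RS} shows that $K$
has normalized volume at most $4^dV$. The $r$-th dilate of a lattice simplex of
normalized volume $W$ contains at most $W\binom{r+d}{d}$ lattice points, as one
sees by tiling the cone over the simplex with its fundamental parallelepiped.
Triangulating $K$ gives $\#\Omega\le\binom{3d}{d}4^dV\le32^dV$.

Rational vectors are dense in $\ker A$. By compactness and homogeneity it is
therefore enough to construct $\pi$ for integral $\rho$. The Steinitz
lemma~\cite{GS} states that vectors of norm at most $1$ and sum zero in a
$d$-dimensional normed space can be ordered so that all partial sums have norm
at most $d$. Apply it to the family containing $|\rho_k|$ copies of
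$-\mathrm{sgn}(\rho_k)v_k$ for each $k$. This gives a closed walk in $dK$.
Take its translates by all points of $\Z^d\cap dK$, and let $\pi(y,k)$ be
$\mathrm{sgn}(\rho_k)$ times the total number of their steps along
$\{y,y-v_k\}$. Identity \eqref{eq:circ} holds because the walks are closed.
Each original step of type $k$ is carried onto a given edge by at most one of
the translations, and onto $\{0,-v_k\}$ by exactly one.
\end{proof}

For $\rho\in\R^m$ write $\Sigma(\rho)=\sum_k\rho_kv_kv_k^{T}$. Fix a
$d\times d$ submatrix $B$ of $A$ with the largest $|\det B|$, and put
$Q=32d^2BB^{T}$. The coordinates of $B^{-1}v_k$ lie in $[-1,1]$. It follows
that for all $y,\theta\in\R^d$
\begin{equation}\label{eq:Q}
\begin{gathered}
|B^{-1}v_k|^2\le d,\qquad \|y\|\le\sqrt d\,|B^{-1}y|,\\
\ip{Q^{-1}y}{y}\le\frac{\|y\|^2}{32d},\qquad
\|Q\theta\|\lesssim\ip{Q\theta}{\theta}^{1/2}.
\end{gathered}
\end{equation}

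\section{A differential inequality for Laurent coefficients}\label{sec:diff}

Fix positive numbers $\lambda_1,\dots,\lambda_m$ and put $b=A\lambda$. The
Laurent coefficients of $\exp(t\sum_k\lambda_kw^{v_k})$ are
\[
c_t(x)=\sum_{a\in\mathbb N^m,\ Aa=x}\ \prod_k\frac{(t\lambda_k)^{a_k}}{a_k!},
\qquad x\in\Z^d .
\]
With the notation $\cD F(x)=\partial_tF(x)-\sum_k\lambda_kF(x-v_k)$, they
satisfy
\begin{equation}\label{eq:euler}
\cD c=0,\qquad t\sum_k\lambda_kc_t(x-v_k)\,v_k=c_t(x)\,x .
\end{equation}
Let $H\ge Q$ be a symmetric matrix. For $1/4\le t\le1/2$ define
\[
\gamma_t(x)=\exp\bigl(-\ip{H^{-1}(x-tb)}{x-tb}/t\bigr),\qquad
U_t=c_t/\gamma_t,
\]
\[
M_t(x)=\gamma_t(x)\sum_{y\in\Omega}\min\{U_t(x),U_t(x+y)\}.
\]
Then $0\le M_t\le\#\Omega\cdot c_t$, and $M_t(x)$ is continuous and piecewise
analytic in $t$. If $c_t(x)=0$, then all $c_t(x-v_k)$ vanish and $\cD M(x)=0$.
If $c_t(x)>0$, we put
\begin{equation}\label{eq:def}
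\begin{gathered}
\theta=H^{-1}(x/t-b),\qquad h_k=\ip{H^{-1}v_k}{v_k},\qquad
\beta_k=\ip{\theta}{v_k}-\frac{h_k}{2t},\\
\mu_k=\lambda_k\frac{c_t(x-v_k)}{c_t(x)},\qquad
\delta_k=\mu_k-\lambda_ke^{2\beta_k}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:3}
Let $c_t(x)>0$. For all but finitely many $t\in[1/4,1/2]$, every
$\rho\sqsubseteq\delta$ with $A\rho=0$ satisfies
\[
\frac38\|\rho\|_1\le\frac{\cD M(x)}{c_t(x)}+8d\,\#\Omega\sum_k\mu_kh_k .
\]
\end{lemma}

\begin{proof}
We omit the index $t$. Fix $y\in\Omega$ and put
$g(x)=\gamma(x)U(x+y)=c(x+y)e^{\psi(x)}$, where
\[
\psi(x)=2\ip{H^{-1}(x/t-b)}{y}+\ip{H^{-1}y}{y}/t .
\]
Then $\psi(x-v_k)=\psi(x)-\eta_k$ with $\eta_k=2\ip{H^{-1}v_k}{y}/t$. By
\eqref{eq:Q} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:eta}
\eta_k^2\le8dh_k\le1/4 .
\end{equation}
The second identity in \eqref{eq:euler}, applied at $x+y$, gives
\[
\sum_k\lambda_kg(x-v_k)e^{\eta_k}\eta_k
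=\frac{2}{t^2}\ip{H^{-1}(x+y)}{y}\,g(x)\ge-g(x)\,\partial_t\psi(x).
\]
Together with the first identity this yields
\begin{equation}\label{eq:Dg}
\cD g(x)\ge\sum_k\lambda_kg(x-v_k)\bigl((1-\eta_k)e^{\eta_k}-1\bigr)
\ge-\sum_k\lambda_k\eta_k^2\,g(x-v_k).
\end{equation}

Let $S=\{y\in\Z^d:U(x+y)\ge U(x)\}$, and define nonnegative numbers
\[
L(y,k)=\frac{\lambda_k\gamma(x-v_k)}{c(x)}\cdot
\begin{cases}
\bigl(U(x-v_k)-U(x+y-v_k)\bigr)_+,&y\in S,\\
\bigl(U(x+y-v_k)-U(x-v_k)\bigr)_+,&y\notin S.
\end{cases}
\]
Consider the summand $F=\min(c,g)$ of $M$. As functions of $t$, the values
$c(x)$ and $g(x)$ either coincide identically or agree at finitely many
points; we exclude the latter points. If $y\in S$, then
$\partial_tF(x)=\partial_tc(x)$, and so $\cD F(x)=c(x)\sum_kL(y,k)$. If
$y\notin S$, then $\cD F(x)=\cD g(x)+c(x)\sum_kL(y,k)$. In this case we use
\eqref{eq:Dg} and the inequality $g\le c+(g-c)_+$ at $x-v_k$. In both cases
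\[
\frac{\cD F(x)}{c(x)}\ge\sum_k\bigl((1-\eta_k^2)L(y,k)-\eta_k^2\mu_k\bigr).
\]
In view of \eqref{eq:eta}, it remains to prove that
$\sum_{y\in\Omega}\sum_kL(y,k)\ge\|\rho\|_1/2$.

Since $\gamma(x-v_k)/\gamma(x)=e^{2\beta_k}$, we have
\begin{equation}\label{eq:delta}
\delta_k=\frac{\lambda_k\gamma(x-v_k)}{c(x)}\bigl(U(x-v_k)-U(x)\bigr).
\end{equation}
Apply \eqref{eq:circ} to the indicator function of $S$. If $\rho_k<0$, then
$\delta_k<0$, so $-v_k\notin S$, whereas $0\in S$. The term with index $(0,k)$
then equals $\rho_k$. The first row of $A$ gives $\sum\rho_k=0$, so these terms
add up to $-\|\rho\|_1/2$. Hence the positive terms of \eqref{eq:circ} add up
to at least $\|\rho\|_1/2$.

A positive term arises in one of two ways. Either $\rho_k>0$, $y\in S$ and
$U(x+y-v_k)<U(x)$, or $\rho_k<0$, $y\notin S$ and $U(x+y-v_k)\ge U(x)$. In each
case \eqref{eq:delta} shows that $L(y,k)\ge|\delta_k|\ge|\pi(y,k)|$.
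\end{proof}

\section{The ensemble and its Boltzmann distribution}\label{sec:ens}

Consider $N$ systems with spectrum $\Sp=\{\varepsilon_k\}\subset\Z^n$ and total
energy $\cE=Nu$. The level $\varepsilon_k$ has a weight $\omega_k>0$; the
ensembles of~\cite{PPT} have all $\omega_k=1$. A collection $a=(a_k)$ of
nonnegative integers is \emph{admissible} if $\sum a_k=N$ and
$\sum a_k\varepsilon_k=\cE$. The energy is \emph{attainable} if such a
collection exists. A state of the ensemble assigns a level to each system,
with total energy $\cE$, and has probability proportional to the product of the
weights of these levels.

\begin{definition}[\cite{DF,PPT}]
The \emph{average occupation numbers} are
\[
\overline a_k=\frac{\sum_aa_kW(a)}{\sum_aW(a)},\qquad
W(a)=N!\prod_k\frac{\omega_k^{a_k}}{a_k!},
\]
where the sums run over the admissible collections.
\end{definition}

Until Sect.~\ref{sec:inf} the spectrum is finite, and we keep the notation of
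Sect.~\ref{sec:poly}.

\begin{definition}
Let $\Gamma$ be the face of $\cN$ containing $u$ in its relative interior. The
\emph{Boltzmann distribution} $p(u)$ is the unique probability vector with mean
$u$ that vanishes off $\Gamma$ and is proportional on $\Gamma$ to
$\omega_kz^{\varepsilon_k}$ for some $z\in(0,\infty)^n$.
\end{definition}

It is obtained by minimizing
$z^{-u}\sum_{\varepsilon_k\in\Gamma}\omega_kz^{\varepsilon_k}$. For interior
$u$, the point $z$ is the positive solution of the thermodynamic relations
\begin{equation}\label{eq:thermo}
z_jZ'_{z_j}(z)/Z(z)=u_j,\qquad j=1,\dots,n,
\end{equation}
and the numbers $Np_k(u)$ are the most probable values in the sense
of~\cite{PPT}. For boundary $u$, the vector $p(u)$ is a limit of vectors
$(\omega_kz^{\varepsilon_k}/Z(z))_k$, with $\log z$ tending to infinity along
an outer normal of $\Gamma$.

In the proofs we may assume that $u$ is interior. Indeed, all admissible
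collections vanish off $\Gamma$, so we may replace $\Sp$ by $\Sp\cap\Gamma$ and
$\Z^n$ by the integer points of the affine span of $\Gamma$. The normalized
volume does not increase, because a lattice pyramid has at least the normalized
volume of its base. The case of a vertex is trivial.

From now on $\lambda=Np(u)$. Then all $\lambda_k$ are positive,
$b=A\lambda=(N,\cE)$, and on admissible collections $W(a)$ is proportional to
$\prod_k\lambda_k^{a_k}/a_k!$.

\section{Random subensembles}\label{sec:sub}

Give the systems independent marks $\tau_1,\dots,\tau_N$, uniform on $[0,1]$
and independent of the state. Fix $t\in[1/4,1/2]$. Let $a^t$ and $a'$ be the
occupation numbers of the systems with $\tau_i\le t$ and with $\tau_i>1/2$,
respectively. Put
\[
\alpha=a^t/t,\qquad x=Aa^t,\qquad H=Q+\Sigma(\lambda+2a').
\]
With these $x$ and $H$ we use the notation \eqref{eq:def}, and we set
\[
D_k=\alpha_k-\lambda_k-(\alpha_k+\lambda_k)\tanh\beta_k .
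\]
The next lemma says that $D$ is an almost unbiased estimate of $a-\lambda$
which almost lies in $\ker A$. By $\E_a$ we denote the expectation over the
marks in a fixed state with occupation numbers $a$.

\begin{lemma}\label{lem:4}
For every admissible $a$,
\[
\E_a\sum_k\alpha_kh_k\lesssim1,\qquad \E_a\|AD\|\lesssim1,\qquad
\|\E_aD-(a-\lambda)\|_1\lesssim V .
\]
\end{lemma}

\begin{proof}
Let $k(i)$ be the level of the $i$-th system, and let $X_i=v_{k(i)}$. The
variables $\sigma_i=2\cdot\mathbf 1_{\tau_i>1/2}-1$ and
$\zeta_i=t^{-1}\mathbf 1_{\tau_i\le t}-1$ are centred and bounded by $3$. With
$J=Q+\Sigma(\lambda+a)$ we have
\begin{equation}\label{eq:HJ}
H=J+\sum_i\sigma_iX_iX_i^{T},\qquad H\theta=\sum_i\zeta_iX_i,\qquad
\sum_i|J^{-1/2}X_i|^2\le d .
\end{equation}

We first estimate $T=\mathrm{tr}(H^{-1}J)$. Put $\ell_i=\ip{H^{-1}X_i}{X_i}$.
Then $T\le d+\sum_i\ell_i$, and $\sum_{\sigma_i=1}\ell_i\le d/2$. Fix indices
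$i_1,\dots,i_4$, not necessarily distinct. The event $G$ that
$\sigma_{i_1}=\dots=\sigma_{i_4}=1$ has probability at least $1/16$. By
\eqref{eq:Q} we have $X_iX_i^{T}\le H/32$, so resetting these four signs to
$1$ replaces $H$ by a matrix not exceeding $5H/4$. Therefore
\[
\E_a[\ell_{i_1}\cdots\ell_{i_4}]
\le(5/4)^4\,\E_a[\ell_{i_1}\cdots\ell_{i_4}\mid G]
\le40\,\E_a[\ell_{i_1}\cdots\ell_{i_4}\mathbf 1_G].
\]
Summing over the indices gives $\E_a(\sum\ell_i)^4\le40(d/2)^4$, and so
$\E_aT^4\lesssim1$. Next, $|J^{1/2}\theta|\le T\,|\sum\zeta_iJ^{-1/2}X_i|$. By
independence and \eqref{eq:HJ}, the last factor has fourth moment $O(d^2)$.
Thus
\begin{equation}\label{eq:mom}
\E_aT\lesssim1,\qquad \E_a|J^{1/2}\theta|^2\lesssim1 .
\end{equation}
Since $\alpha\le4a$, we have $\sum_k(\alpha_k+\lambda_k)h_k\le4T$. This proves
the first assertion.

Let $\xi$ stand for $\sigma$ or $\zeta$. By \eqref{eq:Q},
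\[
\Bigl\|\sum_i\xi_i\ip{\theta}{X_i}X_i\Bigr\|\le\sqrt d\,
\Bigl|\sum_i\xi_i(B^{-1}X_i)(J^{-1/2}X_i)^{T}\Bigr|_{\mathrm{HS}}
|J^{1/2}\theta| .
\]
The Hilbert--Schmidt norm here has second moment at most $9d^2$. Hence
\begin{equation}\label{eq:quad}
\E_a\Bigl\|\sum_i\xi_i\ip{\theta}{X_i}X_i\Bigr\|\lesssim1 .
\end{equation}

Put $s_k=\ip{\theta}{v_k}$. The function $\tanh$ is $1$-Lipschitz and
$|\tanh s-s|\le s^2$, so $|\tanh\beta_k-s_k|\le s_k^2+2h_k$. Consequently
\begin{equation}\label{eq:lin}
D_k=\alpha_k-\lambda_k-(\alpha_k+\lambda_k)s_k+R_k,\qquad
\|R\|_1\le4|J^{1/2}\theta|^2+8T .
\end{equation}
As $A(\alpha-\lambda)=H\theta$, we obtain
\[
AD=\bigl(H-\Sigma(\alpha+\lambda)\bigr)\theta+AR
=Q\theta+\sum_i(\sigma_i-\zeta_i)\ip{\theta}{X_i}X_i+AR .
\]
The second assertion now follows from \eqref{eq:Q}, \eqref{eq:mom} and
\eqref{eq:quad}.

Finally, $\E_a\alpha=a$, and \eqref{eq:lin} gives
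\begin{equation}\label{eq:bias}
\E_aD_k-(a_k-\lambda_k)=-(a_k+\lambda_k)\ip{\E_a\theta}{v_k}
-\E_a[(\alpha_k-a_k)s_k]+\E_aR_k .
\end{equation}
Write $J=\Sigma(\nu)$ with $\nu\ge a+\lambda$. The vector
$\rho_k=\nu_k\ip{\E_a\theta}{v_k}$ satisfies, by \eqref{eq:HJ},
\[
A\rho=J\,\E_a\theta=-\E_a\sum_i\sigma_i\ip{\theta}{X_i}X_i .
\]
Lemma~\ref{lem:1}(b) and \eqref{eq:quad} give $\|\rho\|_1\lesssim V$, which
bounds the $\ell^1$ norm of the first term in \eqref{eq:bias}. For the second
term, take any signs $f_k=\pm1$. By the Cauchy--Schwarz inequality and
\eqref{eq:mom},
\[
\sum_kf_k\E_a[(\alpha_k-a_k)s_k]
=\E_a\Bigl\langle J^{1/2}\theta,\sum_i\zeta_if_{k(i)}J^{-1/2}X_i\Bigr\rangle
\lesssim1 .
\]
The third term has $\ell^1$ norm $\lesssim1$ by \eqref{eq:mom} and
\eqref{eq:lin}.
\end{proof}

\section{The error in the average values $\overline a_k$}\label{sec:main}

\begin{theorem}\label{thm:1}
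There is an absolute constant $C$ with the following property. Let
$\Sp\subset\Z^n$ be a finite spectrum whose convex hull has normalized volume
$V>0$. Then for all positive weights, every $N\ge1$ and every attainable energy
$\cE=Nu$,
\[
\sum_k|\overline a_k-Np_k(u)|\le C^nV .
\]
\end{theorem}

\begin{proof}
Now the state is random as well as the marks. Condition on $a'$. This fixes
the matrix $H$, hence the function $M$ of Sect.~\ref{sec:diff}, and also the
vector $b'=b-Aa'$. The occupation numbers $a^t$ and $a''=a^{1/2}-a^t$ have
joint conditional probability proportional to
\[
\prod_k\frac{(t\lambda_k)^{a^t_k}}{a^t_k!}\,
\frac{((1/2-t)\lambda_k)^{a''_k}}{a''_k!}
\qquad\text{on the set }A(a^t+a'')=b'.
\]
Thus $x$ has the conditional law $c_t(x)c_{1/2-t}(b'-x)/c_{1/2}(b')$, and
$\E[\alpha\mid a',x]=\mu$. The finite sum
\[
\Phi(t)=\sum_xM_t(x)\frac{c_{1/2-t}(b'-x)}{c_{1/2}(b')}
\]
takes values in $[0,\#\Omega]$. Using $\cD c=0$ and shifting the summation
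index, we find $\Phi'(t)=\E[\cD M(x)/c_t(x)\mid a']$ for almost every $t$.
Hence
\begin{equation}\label{eq:budget}
\int_{1/4}^{1/2}\E\,\frac{\cD M(x)}{c_t(x)}\,dt\le\#\Omega .
\end{equation}

Let $\widetilde D=\E[D\mid a',x]$. The numbers $\beta_k$ are functions of $a'$
and $x$, so
\[
\widetilde D_k=\mu_k(1-\tanh\beta_k)-\lambda_k(1+\tanh\beta_k)
=(1-\tanh\beta_k)\,\delta_k .
\]
In particular $\widetilde D/2\sqsubseteq\delta$. Apply Lemma~\ref{lem:1}(a) to
$\widetilde D/2$, and Lemma~\ref{lem:3} to the resulting vector of $\ker A$.
For almost every $t$ this gives
\[
\|\widetilde D\|_1\le\frac{16}{3}\Bigl(\frac{\cD M(x)}{c_t(x)}
+8d\,\#\Omega\sum_k\mu_kh_k\Bigr)+dV\|A\widetilde D\| .
\]
By Lemma~\ref{lem:4}, we have
$\E\sum\mu_kh_k=\E\sum\alpha_kh_k\lesssim1$ and
$\E\|A\widetilde D\|\le\E\|AD\|\lesssim1$. Together with \eqref{eq:budget}
these estimates yield
\[
\int_{1/4}^{1/2}\|\E D\|_1\,dt\le\int_{1/4}^{1/2}\E\|\widetilde D\|_1\,dt
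\lesssim\#\Omega+V .
\]
The last assertion of Lemma~\ref{lem:4}, averaged over $a$, shows that
$\|\E D-(\overline a-\lambda)\|_1\lesssim V$ for every $t$. By
Lemma~\ref{lem:2} we conclude that
$\|\overline a-\lambda\|_1\lesssim32^dV$.
\end{proof}

Because the estimate holds for every attainable energy, it can be applied
again after some of the systems have been observed.

\begin{theorem}\label{thm:2}
Under the assumptions of Theorem~\ref{thm:1}, let $\mathbf P$ be the joint law
of the energies of the first $r$ systems, $1\le r\le N$. Then, with another
absolute constant $C$,
\[
\|\mathbf P-p(u)^{\otimes r}\|_1\le C^nV\,\frac rN .
\]
\end{theorem}

\begin{proof}
We may assume that $r\le N/2$. Write $p=p(u)$ and $\mathbf G=p^{\otimes r}$,
and let $X_i=v_{k(i)}$ as before. For $0\le i<r$ define $u_i$ and $Y_i$ by
\[
(1,u_i)=\frac{b-X_1-\dots-X_i}{N-i},\qquad
Y_i=N(1,u_i)-b=-\frac{N}{N-i}\sum_{l\le i}(X_l-b/N).
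\]
Put $H=Q+\Sigma(\lambda)$. Call the history $X_1,\dots,X_i$ \emph{good} if
$|H^{-1/2}Y_i|\le1$. Under $\mathbf G$ the vectors $H^{-1/2}(X_l-b/N)$ are
independent and centred, with second moment at most $d/N$. Hence
$\E_{\mathbf G}|H^{-1/2}Y_i|^2\le4dr/N$. By Kolmogorov's maximal inequality,
all histories are good with $\mathbf G$-probability at least $1-4dr/N$.

Set $\theta=H^{-1}Y_i$ for a good history, and $\theta=0$ otherwise. Put
$s_k=\ip{\theta}{v_k}$ and $\kappa_k=\lambda_ke^{s_k}$. By \eqref{eq:Q},
$|s_k|\le1$. Let $\mathbf R$ be the law under which $X_{i+1}$, given the
history, has distribution $q=\kappa/\|\kappa\|_1$. The relative entropy
satisfies
\[
\mathrm{KL}(p\,|\,q)\le\sum_kp_k(e^{s_k}-1-s_k)\le\sum_kp_ks_k^2
\le|H^{-1/2}Y_i|^2/N .
\]
Therefore $\mathrm{KL}(\mathbf G\,|\,\mathbf R)\le4dr^2/N^2$, and Pinsker's
inequality gives $\|\mathbf G-\mathbf R\|_1\lesssim r/N$. In particular, the
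$\mathbf R$-probability that some history is not good is $\lesssim r/N$.

Now take a good history of positive $\mathbf P$-probability. Since
$\sum\lambda_ks_k^2\le1$, we have
$\|A\kappa-b-\Sigma(\lambda)\theta\|\le1$. Moreover
$\Sigma(\lambda)\theta=Y_i-Q\theta$, and $\|Q\theta\|\lesssim1$ by
\eqref{eq:Q}. Thus $\|A\kappa-N(1,u_i)\|\lesssim1$, and in particular
$\bigl|\|\kappa\|_1-N\bigr|\lesssim1$. The vector $Np(u_i)$ is a limit of
vectors $(\kappa_ke^{\ip{\vartheta}{v_k}})_k$, whose differences with $\kappa$
satisfy the hypothesis of Lemma~\ref{lem:1}(b). It follows that
$\|p(u_i)-q\|_1\lesssim V/N$. By Theorem~\ref{thm:1}, applied to the remaining
$N-i$ systems, the conditional law of $X_{i+1}$ under $\mathbf P$ is within
$2C^nV/N$ of $p(u_i)$. Coupling $\mathbf P$ and $\mathbf R$ one step at a time,
as long as the common history is good, gives
$\|\mathbf P-\mathbf R\|_1\lesssim C^nVr/N$.
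\end{proof}

The order of the bound in Theorem~\ref{thm:1} cannot be improved.

\begin{example}\label{ex:1}
Let $V\ge2$ be an integer and $\Sp=\{0,e_1,Ve_1,e_2,\dots,e_n\}$, where the
$e_j$ are the unit vectors. This spectrum generates $\Z^n$, and its convex hull
has normalized volume $V$. Take $\cE=(V-1,1,\dots,1)$ and $N\ge V+n-2$. There
is exactly one admissible collection, and it puts $V-1$ systems at $e_1$. Let
$\lambda_0,\lambda_1,\lambda_V$ be the Boltzmann values at $0,e_1,Ve_1$. The
total error is at least $2(V-1-\lambda_1)$.

For unit weights and $N=V+n-2$, the constraints give
$\lambda_0+\lambda_1+\lambda_V=V-1$ and $\lambda_0=(V-1)\lambda_V$. Hence
$z_1\le1$, so $\lambda_1\le\lambda_0$ and the error is at least $V-1$. For any
larger $N$, let the weight $\omega$ of $e_1$ tend to zero. Then
$\lambda_1=\omega\lambda_0^{1-1/V}\lambda_V^{1/V}\to0$, and the lower bound
tends to $2(V-1)$.
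\end{example}

\section{Infinite spectra}\label{sec:inf}

For an infinite spectrum, the solution of \eqref{eq:thermo} has to be replaced
by a minimizer, which may lie on the boundary of the domain of convergence. The
next theorem follows from Csisz\'ar's entropy method~\cite{Cs}.
Grosskinsky~\cite{Gr} proved it for $\Sp=\mathbb N^2$ under a regularity
assumption on the weights. We include the short argument for general $\Sp$.

\begin{theorem}\label{thm:3}
Suppose that $Z$ converges at some positive point and that $u$ is interior to
the convex hull of $\Sp$. Then $z^{-u}Z(z)$ has a unique minimizer $z$ in
$(0,\infty)^n$. Put $p_k=\omega_kz^{\varepsilon_k}/Z(z)$. Along any sequence of
attainable energies with $N\to\infty$ and $\cE/N\to u$, one has
$\|\overline a/N-p\|_1\to0$.
\end{theorem}

\begin{proof}
After an affine change of lattice, $\Sp$ contains $0$ and generates $\Z^n$.
Exhaust $\Sp$ by increasing finite sets $\Sp_j$ with the same two properties,
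whose convex hulls contain $u$ in their interiors. Let $Z_j$ be their partition
functions. The functions $\phi_j(\xi)=\log Z_j(e^\xi)-\ip{u}{\xi}$ have compact
sublevel sets and increase to $\phi(\xi)=\log Z(e^\xi)-\ip{u}{\xi}$. Hence
$\phi$ attains its minimum and $\min\phi_j\to\min\phi$. The minimizer is unique
by the equality case of H\"older's inequality.

Let $p^j$ be the Boltzmann distribution on $\Sp_j$ with mean $u$. The vectors
$(1,\varepsilon)$, $\varepsilon\in\Sp_j$, generate $\Z^{n+1}$. So for large $N$
there is an admissible collection $a=Np^j+o(N)$ supported on $\Sp_j$.
Stirling's formula gives $\log W(a)=N\min\phi_j+o(N)$. Since $j$ is arbitrary,
the $p^{\otimes N}$-probability of total energy $\cE$, which equals
$z^{\cE}Z(z)^{-N}\sum_aW(a)$, is $e^{-o(N)}$. The law of the ensemble is
$p^{\otimes N}$ conditioned on this event, so its relative entropy with respect
to $p^{\otimes N}$ is $o(N)$. By superadditivity,
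$N\,\mathrm{KL}(\overline a/N\,|\,p)=o(N)$, and Pinsker's inequality completes
the proof.
\end{proof}

\begin{example}\label{ex:2}
Let $I\subset\mathbb N$ be an infinite set containing $0,1,2,6$. Take
$\varepsilon_k=(k,\binom k2)$, $k\in I$, with unit weights. This spectrum
generates $\Z^2$. The point
$u=(1/4,1/2)=\varepsilon_1/20+\varepsilon_6/30$ is interior to its convex hull,
and $Nu$ is attainable when $60$ divides $N$.

Let $z$ be a positive point of convergence for which
$p_k=z^{\varepsilon_k}/Z(z)$ satisfies $\sum kp_k\le1/4$. Convergence forces
$z_2\le1$, and $z_1=p_1/p_0\le1/3$. Therefore
\begin{equation}\label{eq:ex}
\sum_k\binom k2p_k\le\sum_{k\ge0}\binom k2 3^{-k}=\frac38<\frac12 .
\end{equation}
So \eqref{eq:thermo} has no positive solution, contrary to Theorem~4
of~\cite{PPT}. This is an instance of the condensation studied in~\cite{Gr}.

The minimizer of Theorem~\ref{thm:3} also satisfies $\sum kp_k\le1/4$, since
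decreasing $z_1$ preserves convergence. Let $l<l'$ be consecutive elements of
$I$ with $l\ge6$, and let $N<2\binom{l'}2$. Only levels $k\le l$ can be
occupied, so \eqref{eq:ex} gives
\[
\frac18\le\sum_{k\le l}\binom k2\Bigl(\frac{\overline a_k}{N}-p_k\Bigr)
\le\binom l2\|\overline a/N-p\|_1 .
\]
Since $l'$ may be chosen arbitrarily large in terms of $l$, no rate of
convergence holds for all infinite spectra.
\end{example}

We end with two remarks on Theorem~\ref{thm:1}. First, the averages also stay
at a bounded distance from every admissible $a^*$ that maximizes $W$ exactly.
This follows from the usual proximity argument~\cite{HS}. The vector
$a^*-\lambda\in\ker A$ is a sum of at most $m$ vectors
$tg\sqsubseteq a^*-\lambda$, where $t>0$ and $g\in\ker A$ is a primitive
integer vector of minimal support. Cramer's rule gives $\|g\|_1\le(d+1)V$. If
some $t\ge1$, then $a^*-g$ is admissible and lies coordinatewise between $a^*$
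and $\lambda$. Comparing the factors $\lambda_k^{a_k}/a_k!$ then gives
$W(a^*-g)>W(a^*)$, a contradiction. Hence
$\|\overline a-a^*\|_1\le(C^n+m(n+2))V$.

Second, Theorem~\ref{thm:1} and Example~\ref{ex:1} place the supremum of the
error, for given $n$ and $V$, between $2(V-1)$ and $C^nV$. We do not know
whether the dependence on $n$ can be removed.

\end{document}
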